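\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{a4}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}}

\begin{document}
\title{Compatible Initial Data for\\ Self-Gravitating Elastic Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local existence theorem for elastic bodies in General Relativity needs initial data which solve the constraints and also obey a hierarchy of corner and transmission conditions at the surface of the bodies. The consistency of these two requirements was left open in Beig's `Relativistic Elasticity II'. We show that every piecewise smooth solution of the constraints with vanishing normal stress and no surface layer is a limit of solutions satisfying the entire hierarchy. These differ from the given solution only in an arbitrarily thin neighbourhood of the surface. The material has to be non-degenerate there, but nothing is assumed about the strength of gravity, the size of the strain, the presence or absence of symmetries, or the asymptotics. We also determine the closure of the set of compatible data at each finite order of differentiability.
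\end{abstract}

\section{Introduction}
Relativistic elasticity, as developed by Carter and Quintana \cite{CQ}, Kijowski and Magli \cite{KM} and Beig and Schmidt \cite{BS}, is a Lagrangian theory of maps from spacetime to a material manifold. For a body surrounded by vacuum, Beig \cite{Beig} derives from a variational identity the natural boundary condition, which is the vanishing of the normal stress. A regular evolution needs more. The time derivatives of the normal stress have to vanish initially (corner conditions, see \cite{Koch,BW}). Since the density jumps at the surface, the time derivatives of the metric computed from inside and from outside also have to match (transmission conditions, see \cite{AO}). Andersson, Oliynyk and Schmidt \cite{AOS} proved local existence for data which satisfy these conditions together with the Einstein constraints. Whether the conditions can be reconciled with the constraints is the open issue with which \cite{Beig} concludes.

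Some cases are understood. Stationary bodies \cite{ABS1,ABS2} satisfy all conditions automatically. In \cite{AOS} it is suggested that nearby data should be accessible to the implicit function theorem. A relativistic perturbation of the weakly gravitating Newtonian data of \cite{AOSN} is also announced there, with details deferred. Recently Le \cite[App.~K.1]{Le} constructed compatible spherically symmetric data which are static near the surface. For fluid bodies, Dain and Nagy \cite{DN} solved the constraints together with the boundary condition of lowest order.

Here we solve the problem for general piecewise smooth data. Theorem 1 below says that the boundary condition of \cite{Beig}, together with the absence of a surface layer, is the only restriction which survives in the $C^1$ closure. All higher conditions can be achieved by a small change near the surface. Unless the body is stationary near a component of its surface, the vacuum region need not be changed at all.

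The proof borrows two tools. One is localized deformation of the constraints modulo Killing initial data, due to Corvino \cite{Cor}, Corvino and Schoen \cite{CS} and Chru\'sciel and Delay \cite{CD} (see \cite{Mon,BC} for Killing initial data). The other consists of the conic solution operators of Oh and Tataru \cite{OT} and Mao and Tao \cite{MT}, see also \cite{MOT}. We add a construction of compatible Taylor series, by solving the field equations sideways from the vacuum into the body, and a way of removing the cokernel by deformations which cross the surface. The latter fails only for data which are stationary on both sides, and for those a change of slice suffices.

The paper is laid out in the following way. Sect.2 introduces the initial data. In Sect.3 we formulate the compatibility conditions and state the theorem. Sect.4 contains the sideways construction and Sect.5 the analysis of the linearized constraints. The theorem is proved in Sect.6 and Sect.7. In Sect.8 we apply it to the evolution problem and give examples.

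\section{Bodies on an initial surface}
The material manifold $\mathcal{B}$ is a compact region of $\R^3$ with smooth boundary, not necessarily connected. A configuration is a map $f$ from a world tube to $\mathcal{B}$ for which $H^{AB}=g^{\mu\nu}\partial_\mu f^A\partial_\nu f^B$ is positive definite. Its four-velocity $u^\mu$ spans the kernel of $df$, and $\psi^\mu{}_A$ is defined by $\psi^\mu{}_A\partial_\mu f^B=\delta^B{}_A$ and $u_\mu\psi^\mu{}_A=0$. The material is specified by a smooth function $\rho(X^A,H^{BC})$, which we extend smoothly a little beyond $\mathcal{B}$. We put $\rho_A=\partial\rho/\partial X^A$, $\rho_{AB}=\partial\rho/\partial H^{AB}$ and
\[
T_\mu{}^\nu=\partial_\mu f^A\frac{\partial\rho}{\partial(\partial_\nu f^A)}-\rho\,\delta_\mu{}^\nu ,\qquad
M(\xi)_{AB}=\frac{\partial^2\rho}{\partial(\partial_\mu f^A)\partial(\partial_\nu f^B)}\,\xi_\mu\xi_\nu .
\]
The field equations come from the Lagrangian $\sqrt{-g}\,(R-2\kappa\rho)$. They are $G_{\mu\nu}=\kappa T_{\mu\nu}$, with $T_{\mu\nu}=0$ outside the body, and the elastic equations $\mathcal{E}_A=0$. The latter have principal symbol $M(\xi)$ and are equivalent to $\nabla_\nu T_\mu{}^\nu=0$, see \cite[Sect.2]{Beig}.

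Let $m_\mu$ be the unit conormal of $f^{-1}(\partial\mathcal{B})$ and $m_A=m_\mu\psi^\mu{}_A$. Since $u^\mu m_\mu=0$ and $u^\mu T_\mu{}^\nu=-\rho u^\nu$, the boundary condition $T_\mu{}^\nu m_\nu=0$ is equivalent to
\[
\sigma_A:=\psi^\mu{}_AT_\mu{}^\nu m_\nu=m_\nu\frac{\partial\rho}{\partial(\partial_\nu f^A)}-\rho\,m_A=0 .
\]
Consider a variation $\delta(\partial_\mu f^A)=m_\mu a^A$. It preserves $u^\mu$, and it gives $\delta m_A=-m_Am_Ba^B$ and $\delta\rho=(\sigma_B+\rho m_B)a^B$. Therefore
\begin{equation}\label{jac}
\delta\sigma_A=\big(M(m)_{AB}-m_A\sigma_B\big)a^B .
\end{equation}

Let $\Sigma$ be any 3-manifold and $\Omega\subset\Sigma$ a compact region diffeomorphic to $\mathcal{B}$, with boundary $S$. We fix once and for all coordinates $x^i$ which embed a neighbourhood of $\Omega$ in $\R^3$. We write $r$ for the signed Euclidean distance from $S$, negative in $\Omega$. `Piecewise smooth' means smooth up to $S$ from each side. Initial data are piecewise smooth fields
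\[
y=(\gamma,\alpha,\beta,f;\,K,w).
\]
Here $\gamma$ is the induced metric, $\alpha>0$ and $\beta$ are lapse and shift, $n$ is the future unit normal, $K=\frac12\mathcal{L}_n\gamma$, and $w^A=n^\mu\partial_\mu f^A$. The fields $f,w$ live on $\Omega$, where $H^{AB}=\gamma^{ij}\partial_if^A\partial_jf^B-w^Aw^B$. With the momenta
\[
\pi^{ij}=\sqrt\gamma\,(K^{ij}-\gamma^{ij}\tr K),\qquad P_A=2\sqrt\gamma\,\rho_{AB}w^B ,
\]
the constraints read $\C(y)=(\C_0,\C_i)=0$, where
\begin{align}
\C_0&=\sqrt\gamma\,\big(-R(\gamma)+|K|^2-(\tr K)^2\big)+2\kappa\,(\sqrt\gamma\,\rho+P_Aw^A),\label{C0}\\
\C_i&=-2D_j\pi_i{}^j+2\kappa\,P_A\partial_if^A .\label{Ci}
\end{align}
The matter terms are omitted outside $\Omega$. On $S$ the data determine $u$, $m$, $\sigma$ and $M$.

\head{Definition} The data $y$ are \emph{admissible} if
\begin{itemize}
\item[(A1)] $\gamma,\alpha,\beta$ are $C^1$ and $K$ is continuous across $S$, $f:\Omega\to\mathcal{B}$ is a diffeomorphism, and $H^{AB}$ is positive definite and in the domain of $\rho$;
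\item[(A2)] $\C(y)=0$ on both sides of $S$, and $\sigma_A=0$ on $S$;
\item[(A3)] $M(u)=-2\rho_{AB}$, $M(n)$ and $M(m)$ are invertible on $S$.
\end{itemize}
Condition (A3) holds for a solid obeying the hyperbolicity assumptions of \cite[Sect.8]{Beig} when $\Sigma$ is acoustically spacelike. It excludes fluids, for which $M(m)$ is singular.

For an integer $k\ge0$ and $3<p<\infty$, let $\|\cdot\|_{k,p}$ be the sum of the $W^{k+2,p}$ norms of $(\gamma,\alpha,\beta,f)$ and the $W^{k+1,p}$ norms of $(K,w)$, taken separately on the two sides of $S$. We only apply it to differences of data supported near $S$. It controls the piecewise $C^{k+1}\times C^k$ norm.

\section{Corner and transmission conditions}
\subsection{Formal solutions}
We work near $S\subset\{t=0\}$ in $\R^4$, with coordinates $(t,x^i)$. The symbol $O_\ell$ stands for a smooth function whose derivatives of order less than $\ell$ vanish on $S$. We write $F\doteq F'$ if $F-F'=O_\infty$. The same notation is used for functions on a hypersurface containing $S$.

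\head{Lemma 1} Consider a quasilinear second order system for $Z$, with Cauchy data on a hypersurface $\mathcal{N}\supset S$ which is non-characteristic at $S$. There is a smooth $Z$ with these data which solves the system in the sense of $\doteq$, and it can be chosen to depend smoothly on parameters. If two such formal solutions satisfy $Z-Z'=O_{\ell+1}$ and $\partial Z-\partial Z'=O_\ell$ on $\mathcal{N}$, where $1\le\ell\le\infty$, then $Z-Z'=O_{\ell+1}$.

\head{Proof} Let $\mathcal{N}=\{s=0\}$ and solve the system for $\partial_s^2Z$. Differentiate and use induction on the number of $s$-derivatives. Each derivative of $Z$ of order $\le\ell$ is then a smooth function of the tangential derivatives of $Z|_{\mathcal{N}}$ of order $\le\ell$ and of $\partial_sZ|_{\mathcal{N}}$ of order $\le\ell-1$. This gives the last assertion. Borel's lemma, with parameters, gives the first.\qed

Let $\zeta^\lambda=g^{\mu\nu}\Gamma^\lambda_{\mu\nu}$. The reduced equations are
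\begin{equation}\label{red}
G_{\mu\nu}-\kappa T_{\mu\nu}=\nabla_{(\mu}\zeta_{\nu)}-\tfrac12g_{\mu\nu}\nabla^\lambda\zeta_\lambda ,\qquad \mathcal{E}_A=0 ,
\end{equation}
or their vacuum version. After trace reversal their principal symbol is block diagonal, with blocks proportional to $g^{\mu\nu}\xi_\mu\xi_\nu$ and $M(\xi)$.

\head{Lemma 2} Let (\ref{red}) hold formally, and let $\mathcal{N}\supset S$ be a non-null hypersurface with conormal $\xi$. If $\zeta\doteq0$ and $(G_{\mu\nu}-\kappa T_{\mu\nu})\xi^\nu\doteq0$ on $\mathcal{N}$, then $\zeta\doteq0$.

\head{Proof} On $\mathcal{N}$ we have $\nabla_\mu\zeta_\nu\doteq\xi_\mu a_\nu$ for some $a_\nu$. Contraction of (\ref{red}) with $\xi^\nu$ gives $\frac12(\xi^\nu\xi_\nu)a_\mu\doteq0$. The divergence of (\ref{red}) gives $\Box\zeta_\mu+R_\mu{}^\nu\zeta_\nu\doteq0$. Now use the uniqueness part of Lemma 1.\qed

\subsection{The main theorem}
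Admissible data give Cauchy data for (\ref{red}) on $t=0$. We have $\partial_t\gamma=2\alpha K+\mathcal{L}_\beta\gamma$ and $\partial_tf=\alpha w+\beta^i\partial_if$, while $\partial_t\alpha$ and $\partial_t\beta$ are fixed by $\zeta=0$. Extend the data of each side smoothly across $S$. Lemmas 1 and 2 yield a formal vacuum solution $g^+$ from the outside and a formal Einstein-elastic solution $(g^-,f)$ from the inside, both with $\zeta\doteq0$. We call this the \emph{formal evolution} of $y$. The hypersurface $\W=f^{-1}(\partial\mathcal{B})$ is timelike and meets $t=0$ in $S$.

\head{Definition} The data are \emph{compatible to order $k$}, $0\le k\le\infty$, if
\begin{equation}\label{comp}
g^+_{\mu\nu}-g^-_{\mu\nu}=O_{k+2},\quad \partial_\lambda g^+_{\mu\nu}-\partial_\lambda g^-_{\mu\nu}=O_{k+1},\quad \sigma_A=O_{k+1}\qquad\mbox{on }\W .
\end{equation}

These are the transmission and corner conditions of \cite{AOS}, as explained in Sect.8. They depend only on the one-sided Taylor series of $y$ at $S$. By (A1) and (A2), \emph{all admissible data are compatible to order $0$}.

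Let $S_0$ be a component of $S$. We call $y$ \emph{stationary inside $S_0$} if there are smooth $N>0$ and $Y^i$ on some collar $\{-\delta<r\le0\}$ of $S_0$ such that
\begin{equation}\label{kd}
\hat g=-N^2dt^2+\gamma_{ij}(dx^i+Y^idt)(dx^j+Y^jdt),\qquad \hat f(t,x)=f(x)
\end{equation}
solves the field equations and induces the given $K,w$ on $t=0$. We call $y$ \emph{stationary across $S_0$} if this holds on some collar $\{|r|<\delta\}$, with $N,Y$ piecewise smooth and $C^1$.

\head{Theorem 1} Let $0\le k<\infty$ and $3<p<\infty$. Let $y$ be admissible and compatible to order $k$, and let $U$ be any neighbourhood of $S$. Then there are admissible data $y_j$, for the same material and the same $\kappa$, such that
\begin{itemize}
\item[(i)] $y_j$ is compatible to infinite order;
\item[(ii)] $y_j=y$ outside $U$, and $f_j=f$ on $S$;
\item[(iii)] $\|y_j-y\|_{k,p}\to0$.
\end{itemize}
If $y$ is not stationary inside any component of $S$, one can take $y_j=y$ on $\Sigma\setminus\Omega$.

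\medskip
The hypothesis of the theorem is also necessary. By the proof of Lemma 1, for finite $k$ the conditions (\ref{comp}) say that certain continuous functions vanish, whose arguments are the $(k+1)$-jets of $(\gamma,\alpha,\beta,f)$ and the $k$-jets of $(K,w)$ at $S$. We thus obtain

\head{Corollary 1} Within the admissible data, the closure in piecewise $C^{k+1}\times C^k$ of the data compatible to infinite order is exactly the set of data compatible to order $k$. For $k=0$ it is the set of all admissible data.

\medskip
The components of $S$ can be treated one at a time in disjoint collars. In Sects.4--7 we therefore take $S$ to be connected and $U=\{|r|<\delta\}$, with inner half $U^-$ and outer half $U^+$. We choose $\delta$ so small that $\rho_{AB}$ and $M(n)$ are invertible on $\overline{U^-}$. We fix a smooth cutoff $\chi$, supported in $(-1,1)$ and equal to $1$ near $0$.

\section{From the vacuum into the body}
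The next lemma produces compatible Taylor series, with freely variable terms of lowest order.

\head{Lemma 3} Let $y$ be as in Theorem 1. Let $h_\lambda,q_\lambda$ be symmetric tensors, smooth near $S$ and linear in finitely many parameters $\lambda$. For small $\lambda$ there are piecewise smooth fields $y^\sharp_\lambda$ on a fixed collar of $S$, smooth in $\lambda$, with these properties.
\begin{itemize}
\item[(a)] $\C(y^\sharp_\lambda)$ vanishes to infinite order at $S$ from both sides. The fields match across $S$ as in (A1) and satisfy (\ref{comp}) with $k=\infty$. Moreover $f^\sharp_\lambda=f$ on $S$.
\item[(b)] $y^\sharp_0=y$ for $r>0$. For $r<0$ the difference $y^\sharp_0-y$ is $O(r^{k+2})$ in $(\gamma,\alpha,\beta,f)$ and $O(r^{k+1})$ in $(K,w)$.
\item[(c)] $\gamma^\sharp_\lambda=\gamma+h_\lambda+O(r^2)$ and $K^\sharp_\lambda=K+q_\lambda+O(r)$ on both sides.
\end{itemize}

\head{Proof} On the outside keep $\alpha,\beta$ and set
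\[
\gamma^\sharp_\lambda=(1+c)(\gamma+h_\lambda),\qquad K^\sharp_\lambda=K+q_\lambda+b\otimes dr+dr\otimes b-\langle b,dr\rangle\,\gamma^\sharp_\lambda ,
\]
where inner products refer to $\gamma^\sharp_\lambda$. The function $c$ and the covector $b$ are to satisfy $c=\partial_rc=0$ and $b=0$ on $S$. The Hamiltonian constraint can be solved for $\partial_r^2c$ and contains no derivatives of $b$. The momentum constraint contains only first derivatives of $c$, and it contains $\partial_rb$ in the invertible combination $|dr|^2\partial_rb+\langle dr,\partial_rb\rangle\,dr$. Hence the vacuum constraints determine $\partial_r^{j+2}c$ and $\partial_r^{j+1}b$ on $S$ recursively for $j\ge0$. These coefficients vanish for $\lambda=0$. By Borel's lemma we can choose $c,b$ smooth in $(x,\lambda)$ and zero for $\lambda=0$. Let $g^+_\lambda$ be the formal vacuum evolution of these data, with $g_0^+=g^+$.

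Now let $(g^-,f)$ and $\W$ belong to the formal evolution of $y$. At the points of $\W$ consider the equation
\[
\sigma\big(g^+_\lambda,\,f,\,\partial f+m\otimes a\big)=0
\]
for a vector $a^A$. On $S$ it holds for $\lambda=0$, $a=0$. There its derivative with respect to $a$ is $M(m)$, by (\ref{jac}). The implicit function theorem gives a smooth solution $a_\lambda$ on $\W$ near $S$. For $\lambda=0$, $a=0$ the left side is $O_{k+1}$ by (\ref{comp}). Thus $a_0=O_{k+1}$.

By (A3), $\W$ is non-characteristic for (\ref{red}). Let $(g^-_\lambda,f_\lambda)$ be the formal solution of (\ref{red}) with
\begin{equation}\label{side}
g^-_\lambda=g^+_\lambda,\quad\partial g^-_\lambda=\partial g^+_\lambda,\quad f_\lambda=f,\quad\partial f_\lambda=\partial f+m\otimes a_\lambda\qquad\mbox{on }\W .
\end{equation}
On $\W$, the quantity $\zeta$ depends only on the restrictions of $g$ and $\partial g$ to $\W$. By the Gauss and Codazzi equations so does $G_{\mu\nu}m^\nu$. Both therefore vanish formally on $\W$ for $g^-_\lambda$, as they do for $g^+_\lambda$. The normal stress vanishes by the choice of $a_\lambda$. So Lemma 2 applies, and $(g^-_\lambda,f_\lambda)$ formally solves the full field equations with $\zeta\doteq0$.

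For $r\le0$ let $y^\sharp_\lambda$ be the data which this solution induces on $t=0$. They solve the constraints to infinite order. By uniqueness in Lemma 1, the formal evolution of $y^\sharp_\lambda$ is $(g^\pm_\lambda,f_\lambda)$. So (a) and (c) follow from (\ref{side}). For $\lambda=0$ we compare (\ref{side}) with the Cauchy data of $(g^-,f)$ on $\W$, using (\ref{comp}) and $a_0=O_{k+1}$. Lemma 1 with $\ell=k+1$ gives $(g^-_0,f_0)-(g^-,f)=O_{k+2}$, which is (b).\qed

\section{Linearized constraints}
Let $L$ be the linearization of $\C$ at $y$, and write $h=\delta\gamma$, $q=\delta K$. The constraints have the form
\begin{equation}\label{form}
\C=\mathcal{A}(\gamma)(\partial^2\gamma,\partial K)+F(\gamma,\partial\gamma,K,f,\partial f,w)
\end{equation}
with $F$ smooth and
\[
\mathcal{A}(\gamma)(\partial^2h,\partial q)=\big(-\mathcal{G}^{ijkl}\partial_i\partial_jh_{kl},\ -2\gamma_{im}\mathcal{G}^{mjkl}\partial_jq_{kl}\big).
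\]
Here $\mathcal{G}^{ijkl}=\sqrt\gamma\,(\gamma^{i(k}\gamma^{l)j}-\gamma^{ij}\gamma^{kl})$ is invertible on symmetric tensors.

In this section $D$ is one of $U^\pm$. We identify $W^{\ell,p}_0(D)$ with the functions in $W^{\ell,p}(\R^3)$ supported in $\overline D$. We extend $\gamma|_D$ to a smooth metric on $\R^3$ which is Euclidean outside a compact set.

\subsection{A parametrix which preserves supports}
The kernels in the following proof are of the type used in \cite{OT,MT,MOT}.

\head{Lemma 4} There is a pseudodifferential operator $Q:v\mapsto(h,q)$ on $\R^3$, with compactly supported kernel and components of order $-2$ and $-1$, such that for $v$ supported in $\overline D$
\[
\mathrm{supp}\,Qv\subset\overline D,\qquad \mathcal{A}(\gamma)(\partial^2h,\partial q)=v+\mathcal{R}v ,
\]
where $\mathcal{R}$ has order $-1$. With $\delta f=\delta w=0$, the operator $LQ$ is Fredholm on $W^{k,p}_0(D)$.

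\head{Proof} Let $\omega$ be smooth on the unit sphere with integral $1$, and put
\[
E^i=\omega\Big(\frac{x}{|x|}\Big)\frac{x^i}{|x|^3},\qquad E^{ij}=x^iE^j=E^{ji}.
\]
Then $\partial_iE^i=\delta_0$ and $\partial_jE^{ij}=E^i$. For a function $v_0$ and a vector $v^i$, the symmetric tensors
\begin{equation}\label{conic}
\hat h^{ij}=E^{ij}*v_0,\qquad \hat q^{ij}=E^i*v^j+E^j*v^i-E^{ij}*\partial_lv^l
\end{equation}
therefore satisfy $\partial_i\partial_j\hat h^{ij}=v_0$ and $\partial_j\hat q^{ij}=v^i$. Multiply the kernels by a cutoff equal to $1$ near the origin. Then (\ref{conic}) defines pseudodifferential operators of order $-2$ and $-1$, and the two identities hold up to smoothing operators.

Since $D$ has smooth boundary, $\overline D$ is covered by finitely many balls $B_a$, each with a closed truncated cone $\Gamma_a$ such that $(B_a\cap\overline D)+\Gamma_a\subset\overline D$. Choose $\omega$ and the cutoff so that the $a$-th kernels are supported in $\Gamma_a$. Let $\theta_a\in C_c^\infty(B_a)$ sum to $1$ on $\overline D$. Apply the $a$-th operators to $\theta_a\cdot(-v_0,-\frac12\gamma^{ij}v_j)$, sum over $a$, and multiply by $\mathcal{G}^{-1}$. This defines $Q$. Terms in which a derivative falls on $\mathcal{G}^{-1}$ have order $-1$.

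The remaining terms of $L$ contain at most one derivative of $h$ and none of $q$. So $LQ-1$ maps $W^{k,p}_0(D)$ boundedly to $W^{k+1,p}_0(D)$, and it is compact on $W^{k,p}_0(D)$.\qed

\subsection{The cokernel}
\head{Lemma 5} Let $(N,Y^i)$ be a distribution on $D$ which annihilates $L\dot y$ for every smooth variation $\dot y$ of compact support in $D$. (For $D=U^-$ this includes variations of $f$ and $w$.) Then $(N,Y)$ is smooth on $\overline D$ and is determined by its 1-jet at any point of $\overline D$. Wherever $N>0$, the fields (\ref{kd}) solve the field equations and induce $K,w$. If $D=U^-$, then either $(N,Y)=0$, or $N$ has no zero on $\overline{U^-}$.

\head{Proof} Since $\partial P_A/\partial w^B=-\sqrt\gamma\,M(n)_{AB}$ is invertible, we may use $(\gamma,\pi,f,P)$ as independent variables. The hypothesis says that $y$ is a critical point of $\int(N\C_0+Y^i\C_i)\,d^3x$. Variation of $\pi$ and of $\gamma$ gives
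\begin{equation}\label{kid}
\mathcal{L}_Y\gamma=-2NK,\qquad D^iD^jN-\gamma^{ij}\Delta N=\mbox{terms linear in }(N,Y,\partial Y).
\end{equation}
The matter terms contain no derivatives of $\gamma$, so they do not affect this form. The second equation and its trace express $\partial^2N$ through the 1-jet $\Xi$ of $(N,Y)$. Differentiating the first equation and permuting indices does the same for $\partial^2Y$. Thus $\partial_i\Xi=A_i\Xi$, with matrices $A_i$ smooth on $\overline D$. This implies interior smoothness. Integration along curves gives smoothness up to the boundary and the uniqueness statement.

The functional above is the Hamiltonian of the Einstein-elastic system for lapse $N$ and shift $Y$, with $2\kappa P_A$ conjugate to $f^A$. At a critical point the time independent fields solve Hamilton's equations. They solve the constraints by (A2). So (\ref{kd}) is a solution, and it induces $K,w$, wherever $N>0$.

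Finally let $D=U^-$. At fixed $\gamma$ we have
\[
\delta(\sqrt\gamma\,\rho+P_Aw^A)=w^A\delta P_A+\sqrt\gamma\,\big(\rho_A\,\delta f^A+2\rho_{AB}\gamma^{ij}\partial_jf^B\,\partial_i\delta f^A\big).
\]
Variation of $P$ gives $Nw^A+Y^i\partial_if^A=0$. This means $Y=NV$, where $V^i\partial_if^A=-w^A$. We have $|V|<1$ because $H^{AB}>0$. Variation of $f$ then gives
\[
\partial_i\Big(2N\sqrt\gamma\,\rho_{AB}\,(\gamma^{ij}-V^iV^j)\,\partial_jf^B\Big)=N\sqrt\gamma\,\rho_A .
\]
The matrix multiplying $\partial_iN$ is invertible. Hence $dN$ is $N$ times a 1-form which is smooth on $\overline{U^-}$. So $N$ vanishes everywhere or nowhere, and in the first case $Y=NV$ vanishes as well.\qed

\subsection{An identity at the surface}
Take a pair $(N,Y)$ as in Lemma 5 on each of $U^\pm$. Let $\dot y$ be a piecewise smooth variation which vanishes near $|r|=\delta$. Assume that $h$ is $C^1$ and $q$ is continuous across $S$, and that $\delta f=0$ on $S$. Integrate by parts on both sides. The bulk terms vanish, and the matter boundary terms contain the factor $\delta f|_S=0$. Let $\nu$ be the outward unit normal of $S$ in $(\Sigma,\gamma)$, and let $[\,\cdot\,]$ denote the inner minus the outer limit. Using (A1) we find
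\begin{multline}\label{flux}
\int_{U^-\cup U^+}\big(N\,\delta\C_0+Y^i\delta\C_i\big)\,d^3x=\mathcal{I}(h,q):=\oint_S\Big\{-[N]\,\nu^l(D^jh_{jl}-D_l\tr h)\\
+[D^jN]\,(h_{jl}\nu^l-\nu_j\tr h)+[Y^i]\big(-2\nu^j(q_{ij}-\gamma_{ij}\tr q)+e_i(h)\big)\Big\}\,dS ,
\end{multline}
where $e_i(h)$ is linear in the undifferentiated $h$.

\head{Lemma 6} Suppose $(N,Y)\neq0$ and $\mathcal{I}(h,q)=0$ for all smooth $h,q$. Then $y$ is stationary across $S$.

\head{Proof} Taking $h=0$ and $q$ arbitrary gives $[Y]=0$. Taking $h=rh'$ makes the coefficient of $[N]$ a non-zero multiple of the trace of $h'$ over $TS$, so $[N]=0$. Then $[DN]$ is parallel to $\nu$. It is paired with the trace of $h$ over $TS$, so $[DN]=0$. Next, $[Y]=0$ implies $[D_iY_j]=\nu_ic_j$ for some $c_j$. The first equation in (\ref{kid}) gives $\nu_{(i}c_{j)}=0$, whence $c=0$. Thus $(N,Y)$ is $C^1$ across $S$.

If $(N,Y)$ vanished in $U^-$, its outer 1-jet would vanish on $S$, and it would vanish in $U^+$ too. So by Lemma 5, after a change of sign, $N>0$ on $\overline{U^-}$. Then $N>0$ on a two-sided collar, where (\ref{kd}) solves the field equations.\qed

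\section{Restoring the constraints}
We prove Theorem 1 under the assumption that $y$ is not stationary across $S$.

\subsection{Existence}
Let $\mathcal{X}=W_0^{k,p}(U^-)\oplus W_0^{k,p}(U^+)$, and let $Q$ act on each summand as in Lemma 4. Then $LQ\mathcal{X}$ is closed and has finite codimension. Choose finitely many smooth variations $\dot y_b$, compactly supported in $U^-\cup U^+$, such that $LQ\mathcal{X}$ and the $L\dot y_b$ span a space containing the images under $L$ of all such variations. Let $\mathcal{K}\subset\mathcal{X}^*$ be the annihilator of this space. It is finite dimensional.

Test functions are dense in $\mathcal{X}$. So by Lemma 5 each element of $\mathcal{K}$ is integration against a piecewise smooth pair $(N,Y)$. By Lemma 6 we can choose finitely many $(h_a,q_a)$ such that the numbers $\mathcal{I}(h_a,q_a)$ all vanish only for the zero element of $\mathcal{K}$. Apply Lemma 3 with $(h_\lambda,q_\lambda)=\sum\lambda^a(h_a,q_a)$. Fix $\delta'<\delta$ such that $y^\sharp_\lambda$ is defined for $|r|\le\delta'$. For $0<\varepsilon<\delta'$ put
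\begin{equation}\label{ansatz}
\tilde y=y+\chi(r/\varepsilon)(y^\sharp_0-y)+\chi(r/\delta')(y^\sharp_\lambda-y^\sharp_0)+\sum\mu^b\dot y_b ,
\end{equation}
and
\[
\mathcal{F}_\varepsilon(\lambda,\mu,v)=\C(\tilde y+Qv),\qquad v\in\mathcal{X}.
\]
We define $\mathcal{F}_0$ by omitting the second term in (\ref{ansatz}).

By Lemma 3(b), the derivatives of that term which enter $\|\cdot\|_{k,p}$ are bounded uniformly in $\varepsilon$. They are supported in $-\varepsilon\le r\le0$. Its norm is therefore $O(\varepsilon^{1/p})$. Since $p>3$, (\ref{form}) shows that $\C$ is a smooth map from a $\|\cdot\|_{k,p}$-ball around $y$ to piecewise $W^{k,p}$, with bounded second derivative. Hence $\mathcal{F}_\varepsilon\to\mathcal{F}_0$ in $C^1$ on a fixed ball around the origin.

These maps take values in $\mathcal{X}$. Indeed, for $\varepsilon>0$ the field $\tilde y$ equals $y^\sharp_\lambda$ near $S$ and equals $y$ near $|r|=\delta$. So $\C(\tilde y)$ vanishes to infinite order on $\partial U^\pm$. On each side $Qv$ is a $\|\cdot\|_{k,p}$-limit of test fields, and adding a test field does not affect this vanishing. As $\mathcal{X}$ is closed in piecewise $W^{k,p}$, we get $\mathcal{F}_\varepsilon\in\mathcal{X}$, and in the limit $\mathcal{F}_0\in\mathcal{X}$.

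We have $\mathcal{F}_0(0)=0$. The derivative $D\mathcal{F}_0(0)$ is Fredholm, and a functional annihilating its range lies in $\mathcal{K}$. By Lemma 3(a),(c), the identity (\ref{flux}) applies to the variation $\partial\tilde y/\partial\lambda^a$ at $\lambda=0$. It shows that this functional has $\mathcal{I}(h_a,q_a)=0$ for all $a$, so the functional is zero. Thus $D\mathcal{F}_0(0)$ has a bounded right inverse $\mathcal{J}$. For small $\varepsilon$, the map $\eta\mapsto\eta-\mathcal{F}_\varepsilon(\mathcal{J}\eta)$ is a contraction of a small ball in $\mathcal{X}$. Its fixed point gives a solution of
\begin{equation}\label{zero}
\mathcal{F}_\varepsilon(\lambda,\mu,v)=0\qquad\mbox{with}\quad|\lambda|+|\mu|+\|v\|_{\mathcal{X}}=O(\varepsilon^{1/p}).
\end{equation}

Suppose that $y$ is not even stationary inside $S$. We then run the same argument with $\mathcal{X}=W_0^{k,p}(U^-)$, with the $\dot y_b$ supported in $U^-$, and without $\lambda$. In this case Lemma 5 gives $\mathcal{K}=0$ directly. All terms added to $y$ are supported in $\Omega$.

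\subsection{Regularity}
We must show that $Qv$ is smooth and leaves the Taylor series at $S$ unchanged. Fix a side $D$, regard $v$ as a function on $\R^3$ supported in $\overline D$, and write $Qv=(h,q)$. The operator $\Lambda v=(\partial^2h,\partial q)$ has order $0$ and does not depend on $\varepsilon$.

Extend $\tilde\gamma-\gamma$ from $\overline D$ to a smooth compactly supported tensor on $\R^3$, at most doubling its supremum norm. Put $a=\mathcal{A}(\tilde\gamma+h)-\mathcal{A}(\gamma)$. By (\ref{form}) and Lemma 4, equation (\ref{zero}) becomes
\begin{equation}\label{boot}
v+a\,\Lambda v=-\C(\tilde y)-\mathcal{R}v-F_1(x,h,\partial h,q)\qquad\mbox{on }\R^3 .
\end{equation}
Here $F_1$ is smooth and $F_1(x,0,0,0)=0$. The term $\C(\tilde y)$ is extended by zero outside $D$, and this extension is smooth. For small $\varepsilon$ the supremum of $a$ is so small that $a\Lambda$ has norm at most $\frac12$ on $L^p(\R^3)$.

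Suppose $v\in W^{\ell,p}(\R^3)$ for some $\ell\ge0$. Then $h\in W^{\ell+2,p}$ and $q\in W^{\ell+1,p}$. Since $p>3$, the right side of (\ref{boot}) lies in $W^{\ell+1,p}$, and $a\in W^{\ell+1,\infty}$. The commutator $[\partial^I,\Lambda]$ has order $|I|-1$. So for $1\le|I|\le\ell+1$ and any $v'\in W^{\ell+1,p}$,
\[
\|\partial^I(a\Lambda v')\|_{L^p}\le\tfrac12\|\partial^Iv'\|_{L^p}+C\|v'\|_{W^{|I|-1,p}} .
\]
In the equivalent norm $\sum_{|I|\le\ell+1}\theta^{|I|}\|\partial^Iv'\|_{L^p}$, with $\theta>0$ small, $a\Lambda$ is therefore a contraction. Hence $1+a\Lambda$ is invertible on $W^{\ell+1,p}$ as well as on $L^p$, and (\ref{boot}) gives $v\in W^{\ell+1,p}$. No further smallness of $\varepsilon$ was needed, so induction shows that $v$ is smooth on $\R^3$.

Thus $Qv$ is smooth on $\R^3$ and supported in $\overline D$. It vanishes to infinite order on $\partial D$. The data $\tilde y+Qv$ are consequently piecewise smooth, solve the constraints, equal $y$ outside $U$, and have the Taylor series of $y^\sharp_\lambda$ at $S$. By Lemma 3(a) they are compatible to infinite order. They converge to $y$ in $\|\cdot\|_{k,p}$ as $\varepsilon\to0$. Their configuration is $C^1$-close to $f$ and equals $f$ on $S$, so it is a diffeomorphism onto $\mathcal{B}$. The remaining requirements of admissibility are open conditions. This proves Theorem 1 in the case considered, including its last sentence.

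\section{The stationary case}
Now let $y$ be stationary across $S$. Then (\ref{kd}) is an exact solution near $\hat\W=\R\times S$. Its metric is $C^1$ across $\hat\W$, and its normal stress vanishes on $\hat\W$ by time translation invariance. The conditions (\ref{comp}) may still fail beyond order $k$, because they also involve the slice and the coordinates. We correct this by moving the slice inside the body.

Let $\hat g^\pm$ be smooth extensions of the two sides of $\hat g$. By Lemma 1 there are coordinates $z_\pm=(z_\pm^\mu)$ with
\[
\Box_{\hat g^\pm}z_\pm\doteq0,\qquad z_\pm=(0,x^i)\quad\mbox{and}\quad n(z_\pm)=\alpha^{-1}(1,-\beta^i)\quad\mbox{on }t=0 .
\]
Put $\Psi_\pm=z_\pm^{-1}$. The fields $\Psi_\pm^*\hat g^\pm$ and $\hat f\circ\Psi_-$ solve (\ref{red}) formally, have $\zeta\doteq0$, and induce $y$. So we may take them as the formal evolution of $y$, and then $\Psi_-(\W)=\hat\W$. The transformation law of the connection reads
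\begin{equation}\label{chr}
\partial_\mu\partial_\nu\Psi_\pm^a=\Gamma^{\pm\lambda}_{\mu\nu}\,\partial_\lambda\Psi_\pm^a-\hat\Gamma^{\pm a}_{bc}(\Psi_\pm)\,\partial_\mu\Psi_\pm^b\,\partial_\nu\Psi_\pm^c .
\end{equation}
On $\W$ we have $\Gamma^+-\Gamma^-=O_{k+1}$ by (\ref{comp}). We also have $\hat\Gamma^-(\Psi_-)=\hat\Gamma^+(\Psi_-)$ there, because $\hat g$ is $C^1$.

Rule $\W$ by curves transversal to $S$. Along these curves, by (\ref{chr}), the pairs $(\Psi_\pm,\partial\Psi_\pm)$ satisfy the same ordinary differential equation up to an error $O_{k+1}$. They agree on $S$. Hence their difference is $O_{k+2}$, and one more integration gives $\Psi_+-\Psi_-=O_{k+3}$ on $\W$. For the inverse maps this says
\[
z_+-z_-=O_{k+3},\qquad\partial z_+-\partial z_-=O_{k+2}\qquad\mbox{on }\hat\W .
\]

Let $z'$ solve $\Box_{\hat g^-}z'\doteq0$ with the Cauchy data of $z_+$ on $\hat\W$. Lemma 1 gives $z'-z_-=O_{k+3}$. The two wave operators have the same coefficients on $\hat\W$, which is non-characteristic. So the second derivatives of $z'$ and $z_+$ also agree formally on $\hat\W$. It follows that $(\hat g^-,\hat f)$ in the coordinates $z'$, together with $\hat g^+$ in the coordinates $z_+$, satisfies (\ref{comp}) with $k=\infty$.

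The new inner slice is $\iota(x)=(z')^{-1}(0,x)=(0,x)+O(r^{k+3})$. Its lapse and shift $(\alpha',\beta')$ differ from $(\alpha,\beta)$ by $O(r^{k+2})$. For $r\le0$ define
\begin{align*}
\iota_\varepsilon(x)&=(0,x)+\chi(r/\varepsilon)\big(\iota(x)-(0,x)\big),\\
(\alpha_\varepsilon,\beta_\varepsilon)&=(\alpha,\beta)+\chi(r/\varepsilon)(\alpha'-\alpha,\beta'-\beta).
\end{align*}
As $\varepsilon\to0$ these converge to the original slice in $W^{k+3,p}$ and to $(\alpha,\beta)$ in $W^{k+2,p}$. Also $\iota_\varepsilon$ fixes $S$. So for small $\varepsilon$ it is a spacelike embedding into the inner part of the stationary solution.

The data induced by $\iota_\varepsilon$, joined to $y$ elsewhere, solve the constraints exactly and converge to $y$ in $\|\cdot\|_{k,p}$. Near $S$ they are the data of the compatible formal solution just constructed. They are thus admissible and compatible to infinite order, and their configuration equals $f$ on $S$. The proof of Theorem 1 is complete.\qed

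\section{Dynamics}
\subsection{Local evolution}
We recall the existence theorem of \cite[Sects.2,3]{AOS}, which is formulated in the material picture. Its hyperbolicity assumption concerns the Hessian of the material Lagrangian with respect to the first derivatives of the deformation:
\begin{itemize}
\item[(H)] The time-time part is negative definite and the spatial part satisfies a G\aa rding inequality on $H^1(\mathcal{B})$. Both hold uniformly for fields whose $(g,f,\partial f)$ are uniformly close to those of the data.
\end{itemize}
Let $s\ge3$ be an integer. The data are to be piecewise $H^{s+1}\times H^s$ and to satisfy the constraints and $\zeta=0$. At $t=0$, the $\ell$-th comoving time derivative of $g_{\mu\nu}$ has to be $H^2$ across $S$ for $\ell\le s-1$ and $H^1$ for $\ell=s$. The time derivatives of the normal stress have to vanish on $S$ up to order $s-1$. Then the Einstein-elastic equations have a local solution near each body, piecewise of class $H^{s+1}$.

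A piecewise smooth function is $H^1$ across $S$ when it is continuous, and $H^2$ when it is $C^1$. Comoving time derivatives are tangent to $\W$. So for piecewise smooth data the conditions just listed are (\ref{comp}) with $k=s-1$. Assumption (H) persists under the convergence in Theorem 1. The case $k=0$ of that theorem therefore gives

\head{Corollary 2} Let $y$ be any admissible data satisfying (H). Then $y$ is a $\|\cdot\|_{0,p}$-limit of data which agree with it outside a prescribed neighbourhood of $S$ and which have, for every $s\ge3$, a local Einstein-elastic development near each body, piecewise of class $H^{s+1}$.

\medskip
Anything computed outside that neighbourhood, such as the ADM charges, is preserved exactly. We do not claim that the time of existence is uniform along the sequence, nor that $y$ itself has a development.

\subsection{Examples}
Admissible data are easy to find. In both examples $\Sigma=\R^3$, the region $\Omega$ has any shape and any finite number of components, and
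\[
\gamma_{ij}=\phi^4\delta_{ij},\qquad K=0,\qquad w=0,\qquad\alpha=1,\qquad\beta=0 .
\]
The constraints then reduce to $\Delta\phi=-\frac\kappa4\phi^5\rho$ in $\Omega$ and $\Delta\phi=0$ outside. We write
\[
\mathcal{V}\varrho\,(x)=\frac{\kappa}{16\pi}\int_\Omega\frac{\varrho(x')}{|x-x'|}\,d^3x' .
\]
By classical potential theory, for $0<\vartheta<1$ this operator maps $C^0(\Omega)$ to $C^{1,\vartheta}(\R^3)$, and $C^{\ell,\vartheta}(\Omega)$ to piecewise $C^{\ell+2,\vartheta}$.

\medskip\noindent
(i) \emph{Bodies of arbitrary mass.} Take any smooth $\varrho>0$ on $\Omega$, and put $\phi=1+\mathcal{V}\varrho$, $\mathcal{B}=\Omega$ and $f=\mathrm{id}$. Give $\mathcal{B}$ the metric $G_{AB}=\phi^4\delta_{AB}$ and the density $\rho_0=\varrho\,\phi^{-5}$. With $e=GH-1$, consider the isotropic material
\[
\rho=\rho_0\sqrt{\det(GH)}\,\Big(1+\tfrac18(c_1^2-2c_2^2)(\tr e)^2+\tfrac14c_2^2\,\tr(e^2)\Big),\qquad c_1^2>\tfrac43c_2^2>0 .
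\]
The data solve the constraints and are stressfree. Moreover
\[
M(u)=M(n)=-\rho_0G,\qquad M(m)_{AB}=\rho_0\big((c_1^2-c_2^2)m_Am_B+c_2^2G_{AB}\big),
\]
so they are admissible. Korn's inequality gives (H). Corollary 2 thus yields evolving elastic bodies of any shape and of arbitrary ADM mass $\frac{\kappa}{8\pi}\int\varrho\,d^3x$. Note that the material metric here is adapted to the data.

\medskip\noindent
(ii) \emph{A prescribed material.} Fix $\rho$. Let $f_0:\Omega\to\mathcal{B}$ be any configuration at rest in Euclidean space which satisfies (A1), (A3) and $\sigma=0$ on $S$. Its strain need not be small. By (\ref{jac}), for $x\in S$ and $\phi$ near $1$ there is a smooth $a(x,\phi)$, with $a(x,1)=0$, such that $\partial f_0+dr\otimes a$ has zero normal stress in the metric $\phi^4\delta_{ij}$. Let $\bar x$ be the point of $S$ nearest to $x$, and put
\[
f_\phi(x)=f_0(x)+\chi(r/\delta)\,r\,a(\bar x,\phi(\bar x)).
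\]
It remains to solve
\[
\phi=1+\mathcal{V}\big(\phi^5\rho(f_\phi,\ \phi^{-4}\partial_if_\phi\,\partial_if_\phi)\big).
\]
The argument of $\mathcal{V}$ is a Lipschitz map from a ball around $1$ in $C^1(\Omega)$ to $C^0(\Omega)$. For small $\kappa$ the right side is therefore a contraction of this ball. The argument of $\mathcal{V}$ loses one H\"older derivative and $\mathcal{V}$ gains two, so the fixed point is piecewise smooth. We obtain admissible data, which tend to the given Euclidean ones in $C^1$ as $\kappa\to0$. If (H) holds for $f_0$, Corollary 2 applies to them.

\end{document}
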